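\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sq}{Sq}
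\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\gr}{gr}

\title{Higher diagonals and Adams differentials in quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe a structure on the mod~$p$ chains of a spectrum that uses operations of arity at most $p^r$ and determines its Adams spectral sequence through the $E_{r+1}$-page, in all filtrations. This structure can be carried along an Adams resolution by linear algebra. As a consequence, for fixed $p$ and $r$, the Adams differentials $d_2,\dots,d_r$ of a simplicial complex with $N$ simplices can be computed through degree $n$ in time $N^{O(1)}\exp(O(\log^3 n))$. For the sphere, every page is therefore computable in time polynomial in the size of the $E_2$-page.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Power operations}

Steenrod obtained his reduced powers from an equivariant chain approximation to the diagonal $X\to X^p$ \cite{St53}. Explicit approximations for simplicial sets were given in \cite{KM21}. Cantero-Mor\'an and Medina-Mardones \cite{CM24} then introduced \emph{connected diagonals}, a version adapted to spectra in which no negative operations occur, and constructed them for augmented simplicial objects.

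From any of these structures one can compute $H^*X$ as a module over the Steenrod algebra $\cA$, and hence the $E_2$-page of the Adams spectral sequence \cite{Ad58}
\[
E_2^{s,t}=\Ext_{\cA}^{s,t}(H^*X,\mathbb F_p)\ \Longrightarrow\ \pi_{t-s}X^\wedge_p .
\]
They do not give the differentials. We ask how much further structure on the chains of $X$ is needed to reach a given page, and what it costs to compute with it.

\subsection{Adams differentials}

The $E_2$-page is computed from a minimal resolution \cite{Bru93}, in time polynomial in the size of that resolution. For the sphere, Burklund showed that the size of the $E_2$-page through degree $n$ is $\exp(\Theta(\log^3n))$ \cite{Bur22}.

An algorithm for $d_2$ comes from Baues' secondary Steenrod algebra \cite{Ba06,BJ06}. It was simplified by Nassau \cite{Na12} and used on a large scale by Chua \cite{Ch22}. For larger $r$, it is known that $d_r$ is determined by a truncated homotopy theory of Eilenberg--Mac\,Lane spectra \cite{BB15,BF16}, but those papers do not provide a computable model of the truncation. In practice, higher differentials are deduced one by one from comparisons with other spectra and spectral sequences, as in \cite{IWX23}.

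Homotopy groups can also be computed directly, by the algorithm of Brown \cite{Bro57}, analysed in \cite{Al21}, or by effective homology \cite{RS02}. For a fixed degree this takes time polynomial in the number of simplices \cite{CKMVW14}. These methods work with simplicial Eilenberg--Mac\,Lane spaces, whose individual simplices already have size exponential in the degree. We know of no earlier subexponential bound for computing $d_r$ for any $r\geq3$.

\subsection{Main results}

Fix a prime $p$ and an integer $r\geq2$. All implied constants depend only on $p$ and $r$.

\begin{theorem}\label{t:main}
There is an algorithm that, given a simplicial complex $X$ with $N$ simplices and an integer $n$, computes the groups $E_2^{s,t}$ of the mod~$p$ Adams spectral sequence of $\Sigma^\infty X$, and the differentials $d_2,\dots,d_r$ on them, for all $s$ and all $t\leq n$, in time
\[
N^{O(1)}\exp\big(O(\log^3n)\big).
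\]
\end{theorem}

The output consists of bases of the groups $E_2^{s,t}$ and, for $q\leq r$, of the spaces of pairs $(x,y)$ with $d_qx=y$. At odd primes these are taken up to the sign conventions for connecting homomorphisms. For the sphere the running time is polynomial in the size of the $E_2$-page, so it is optimal up to the degree of the polynomial.

The theorem rests on a chain level structure that we call a \emph{window of order $r$}. The window $W(X)$ of a spectrum consists of $r+1$ copies of its mod~$p$ chains, with compatible maps into polynomial functors of these chains of degrees $p,p^2,\dots,p^r$.

\begin{theorem}\label{t:structure}
Let $X$ and $Y$ be connective $p$-local spectra of finite type. An equivalence between their windows of order $r$ induces an isomorphism of their Adams spectral sequences through the $E_{r+1}$-page, in all filtrations.
\end{theorem}

In low filtration no resolution has to be built, and the bound improves.

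\begin{theorem}\label{t:low}
With $X$, $N$ and $n$ as in Theorem~\ref{t:main}, the ranks of all Adams differentials whose target has filtration $s\leq r$ and degree $t\leq n$ can be computed in time $(nN)^{O(1)}$.
\end{theorem}

Our exponents grow quickly with $r$. We do not obtain a quasi-polynomial bound for the stable stems themselves, since $r$ would have to grow with $n$, and we have not implemented the algorithm.

\subsection{Windows}

A minimal resolution through degree $n$ involves Steenrod operations of length about $\log n$ and composes up to $n$ of them. Realizing all of this on chains would require operations of enormous arity. We avoid it as follows.

Filtering $\cA$ by length gives a Rees algebra $\cR$, which is Koszul by a theorem of Priddy \cite{Pr70}. A window is a chain level lift of $r+1$ consecutive weights of an $\cR$-module. For the modules that occur, the Koszul complex is exact, and we deduce that a window determines the window one weight higher. We call this \emph{sliding}. After $O(\log n)$ slides, a vector space placed in a single weight grows into the window of an Eilenberg--Mac\,Lane spectrum, together with the map that the Adams resolution requires. The essential point is that neither sliding nor passing to the cofibre lowers the order. The arity therefore stays bounded along the whole resolution.

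The part of arity $p$ plays the role of the connected diagonals of \cite{CM24}: it encodes $P^i$ and $\beta P^i$ for $i\geq0$ and no other operations. As in that paper, and in Mac\,Lane's cubical construction, we apply non-additive functors to a complex one degree at a time. This avoids the exponential cost of the Dold--Kan correspondence. The relation between Adams filtration and functors of degree $p^s$ goes back to \cite{BCKQRS66}.

\subsection{Outline}

Section~\ref{s:prelim} fixes conventions and collects the algebra that we need. In Section~\ref{s:small} we construct small models for the power operations of a given length. Windows are introduced in Section~\ref{s:windows}. In Section~\ref{s:sliding} we use sliding to carry out one step of an Adams resolution, and in Section~\ref{s:differentials} we read differentials off a window. The three theorems are proved in Section~\ref{s:algorithm}.

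\section{Preliminaries}\label{s:prelim}

\subsection{Chain complexes and exact functors}

Let $\kk=\mathbb F_p$. Homology is taken with coefficients in $\kk$. Let $\Ch$ be the category of chain complexes over $\kk$ that are concentrated in non-negative degrees and finite dimensional in each degree. Homotopy limits are formed in the unbounded derived $\infty$-category. We often use that a map of complexes is null-homotopic as soon as it vanishes on homology. For $m\geq1$, let $D^m$ be the acyclic complex $\kk\to\kk$ in degrees $m$ and $m-1$, and let $D^0=\kk$. Then $\Hom(D^m,C)=C_m$.

Spectra are $p$-local, connective and of finite type. A \emph{$d$-skeleton} of $X$ is a map $X^d\to X$ that is an isomorphism on $H_{\leq d}$, where $H_{>d}X^d=0$. A minimal cell structure provides one. Every map to $X$ from a spectrum without homology above degree $d$ factors through $X^d$.

A functor $G\colon\Ch\to\Ch$ is \emph{exact} if $G(0)=0$, it preserves quasi-isomorphisms, and it takes short exact sequences to cofibre sequences. It then extends to an exact functor on bounded below complexes of finite type that preserves connectivity. Hence there are natural identifications
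\[
G(\kk\ot X)\simeq G(\kk)\ot X,\qquad H_*G(C)\cong H_*G(\kk)\ot H_*C .
\]
An element $e\in G(\kk)_0$ therefore determines a natural $\kk$-linear map $\theta_e\colon\kk\ot X\to G(\kk\ot X)$. On cohomology this is a family of stable operations, that is, a linear map
\[
\theta_e^*\colon H^*G(\kk)\lra\cA .
\]

\subsection{Effective constructions}

The letter $c$ denotes constants depending only on $p$ and $r$, and may change from line to line. A construction is \emph{effective} if its output in degrees $\leq d$ can be computed from its input in degrees $\leq d+c$, in time polynomial in $d$ and in the dimension of that part of the input. A composite of a bounded number of effective constructions is effective. So is any construction that proceeds degree by degree by solving linear systems of polynomial size.

\subsection{The Rees algebra}

Let $F_\ell\cA$ be the span of the products of at most $\ell$ of the operations $P^i$ and $\beta P^i$, or of the operations $\Sq^i$ if $p=2$. The admissible monomials of length at most $\ell$ form a basis. Thus $F_\ell\cA$ has polynomial growth and agrees with $\cA$ in degrees below $2^{\ell+1}-1$. Define
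\[
\cR=\bigoplus_{\ell\geq0}F_\ell\cA\cdot z^\ell\ \subset\ \cA[z].
\]
We call the exponent of $z$ the \emph{weight}. All $\cR$-modules are graded by weight and by degree. For a module $\sM$ we write $\sM_w$ for the part of weight $w$, $\sM_{\geq a}$ for the submodule of weights at least $a$, and $\sM_{[a,b]}$ for the evident subquotient. We say that $\sM$ is \emph{regular in weight $w$} if $\Tor^\cR_*(\kk,\sM)_w=0$.

\begin{lemma}\label{l:algebra}
\leavevmode
\begin{enumerate}
\item The group $\Tor_i^\cR(\kk,\kk)$ is concentrated in weight $i$ and in degrees $\geq i-1$.
\item A free module generated in weight $0$ is regular in all positive weights. If $H$ is an $\cA$-module, then $H[z^{\pm1}]$ is regular in all weights.
\item Let $\sM$ be regular in weight $w$. For $j\geq0$, the group $\Tor^\cR_i(\kk,\sM_{\geq w-j})_w$ vanishes unless $i=j$. For $j\geq2$, the group $\Tor^\cR_i(\kk,\sM_{[w-j,w-1]})_w$ vanishes unless $i\in\{1,j\}$, and multiplication identifies it with $\sM_w$ for $i=1$.
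\end{enumerate}
\end{lemma}

\begin{proof}
The element $z$ is a central non-zero-divisor, and $\cR/z=\gr\cA$ is Koszul \cite{Pr70} with generators of positive degree. The change of rings spectral sequence bounds $\Tor_i^\cR(\kk,\kk)$ by the sum of $\Tor_i^{\gr\cA}(\kk,\kk)$ and a copy of $\Tor_{i-1}^{\gr\cA}(\kk,\kk)$ shifted by one in weight. This proves (1).

The first claim in (2) is clear. For the second, $z$ acts on $\Tor^\cR(\kk,H[z^{\pm1}])$ both invertibly and as zero.

By (1), the groups $\Tor^\cR_*(\kk,\sM)_w$ are the homology of the Koszul complex, whose $i$th term is $\Tor_i^\cR(\kk,\kk)\ot\sM_{w-i}$. In (3) this complex is exact. The two families of groups in question are the homology of its parts with $0\leq i\leq j$ and with $1\leq i\leq j$.
\end{proof}

We also need two standard estimates. The dimension of $\cA$ in degrees $\leq d$ is $\exp(O(\log^2d))$. If $H$ is an $\cA$-module of dimension $N$ in non-negative degrees, then
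\begin{equation}\label{e:may}
\sum_{s}\sum_{t\leq d}\dim\Ext_\cA^{s,t}(H,\kk)\leq N\exp\big(O(\log^3d)\big).
\end{equation}
Indeed, filtering $H$ reduces this to $H=\kk$, and the $E_1$-term of the May spectral sequence is a graded commutative algebra with $O(\log^2d)$ generators of degree at most $d$.

\section{Small models for power operations}\label{s:small}

\subsection{Strict polynomial functors}

A \emph{strict polynomial functor} of degree $D$ on a $\kk$-linear category is a linear functor on the category with the same objects and with morphism spaces $\Gamma^D\Hom(-,-)$, where $\Gamma^D$ is the divided power \cite{FS97}. Degrees multiply under composition. When we call such a functor effective, this includes the action of the spaces $\Gamma^D\Hom(-,-)$.

On finite dimensional vector spaces, these functors are the modules over the Schur algebra $\Gamma^D\operatorname{End}(\kk^D)$, which is finite dimensional and has finite global dimension \cite{FS97,To97}. The functors $\Gamma^\lambda=\Gamma^{\lambda_1}\ot\dots\ot\Gamma^{\lambda_m}$, for $\lambda$ a partition of $D$, are projective generators. The space $\Hom(\Gamma^\lambda,G)$ is the $\lambda$-weight space of $G(\kk^D)$. We call $\Gamma^\lambda$ \emph{decomposable} if $\lambda$ has at least two parts. Thus $G$ is additive if and only if it receives no non-zero map from a decomposable $\Gamma^\lambda$.

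\subsection{Stable divided powers}

Let $1\leq\ell\leq r+1$ and $D=p^\ell$.

\begin{construction}
We define a complex of projective functors $B_0\leftarrow B_1\leftarrow\dotsb$, starting with $B_0=\Gamma^D$. Given $B_i$, consider the subfunctor of the cycles in $B_i$ generated by the images of all maps from decomposable functors $\Gamma^\lambda$. Let $B_{i+1}$ be its projective cover. Then each $H_i(B)$ is additive, and for $i>0$ the functor $B_i$ is a sum of summands of decomposable functors.

For $C\in\Ch$, let $Q_\ell(C)$ be the total complex of the double complex $B_i(C_m)$. Its second differential is $B_i(\partial)$, which squares to $B_i(0)=0$. Let $u\in Q_\ell(\kk)_0=\Gamma^D(\kk)$ be the element $1^{\ot D}$.
\end{construction}

\begin{proposition}\label{p:Q}
The functor $Q_\ell\colon\Ch\to\Ch$ is exact, effective and strict polynomial of degree $p^\ell$. The map $\theta_u^*$ is an isomorphism from $H^*Q_\ell(\kk)$ onto $F_\ell\cA$.
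\end{proposition}

\begin{proof}
Each $H_i(B)$ is additive, and short exact sequences of complexes split degreewise. Exactness therefore follows from the spectral sequence of the double complex.

The identification of the cohomology is in substance classical \cite{Pr73,Bre78}, and we recall the argument. Let $K$ be the simplicial vector space $K(\kk,m)$. Since $Q_\ell$ is exact and preserves connectivity, it commutes with geometric realizations. So $Q_\ell(\kk[m])$ is computed by applying $B$ to $K$ in each simplicial degree. For decomposable $\Gamma^\lambda$, the object $\Gamma^\lambda(K)$ is $(2m-1)$-connected. For large $m$ we obtain
\[
H^iQ_\ell(\kk)\cong\pi^{i+m}\Sym^D(K^\vee).
\]
On the chains of a pointed simplicial set, $\theta_u$ sends a simplex $x$ to $x^{\ot D}$. Hence $\theta_u^*$ is induced by the map from $\Sym^D(K^\vee)$ to the cochains of $K$ that regards a polynomial as a function. The operations $P^i$ and $\beta P^i$, including $P^0$, are defined naturally for cosimplicial commutative $\kk$-algebras \cite{Ma70}, and they multiply polynomial degrees by $p$. Applying $\ell$ of them to the fundamental class, we see that the image of $\theta^*_u$ contains $F_\ell\cA$.

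It remains to compare dimensions. By d\'ecalage \cite[I.4.3.2]{Il71}, the derived functors satisfy $L\Sym^D(\kk[m+2])\simeq L\Gamma^D(\kk[m])[2D]$. The left side is the reduced chain complex of $\SP^D(S^{m+2})/\SP^{D-1}(S^{m+2})$. By Nakaoka \cite{Nak58}, the stable cohomology of this quotient has a basis indexed by the admissible monomials $\beta^{\epsilon_1}P^{i_1}\cdots\beta^{\epsilon_\ell}P^{i_\ell}$ with $i_\ell\geq1$. For $p=2$ one takes the admissible $\Sq^{i_1}\cdots\Sq^{i_\ell}$ with $i_\ell\geq2$. Subtract $(p^{\ell-1},\dots,p,1)$ from $(i_1,\dots,i_\ell)$, or $(2^\ell,\dots,4,2)$ if $p=2$. This is a bijection onto the admissible monomials of length at most $\ell$, and it lowers degrees by $2D-2$. So $H^*Q_\ell(\kk)$ and $F_\ell\cA$ have the same Poincar\'e series.

Finally we bound the size of $B$. The kernel of a projective cover lies in the radical. So for $i\geq2$ and every simple functor $G$, the space $\Hom(B_i,G)$ is the hyperext group $\Ext^i(B,G)$. Since the global dimension is finite, the dimension of this group is at most a constant times $\sum_{i-c\leq a\leq i}\dim H_aQ_\ell(\kk)$, which is polynomial in $i$. Kernels and projective covers over a fixed finite algebra are computed in polynomial time. Hence $Q_\ell$ is effective.
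\end{proof}

The next lemma says that $Q_\ell$ is free on $u$.

\begin{lemma}\label{l:free}
Let $G\colon\Ch\to\Ch$ be an exact, effective, strict polynomial functor of degree $p^\ell$, and let $e\in G(\kk)_0$. There is an effective natural transformation $\alpha\colon Q_\ell\to G$ with $\alpha(u)=e$.
\end{lemma}

\begin{proof}
Let $P$ be an indecomposable summand of $B_i$, corresponding to an idempotent $\varepsilon$ of the Schur algebra. The functor $C\mapsto P(C_m)$ is a summand of $C\mapsto\Gamma^D\Hom(D^m\ot\kk^D,C)$. By the Yoneda lemma, the complex of natural transformations from it to $G$ is
\[
\varepsilon\cdot G(D^m\ot\kk^D).
\]
This complex is acyclic if $m>0$, because $G$ preserves quasi-isomorphisms. It is also acyclic if $m=0$ and $i>0$, because the homology of $G$ is additive on vector spaces and $P$ is a summand of a decomposable functor.

Define $\alpha$ on $B_0(C_0)$ by the element $e$, and proceed by induction on $i+m$. On each further summand, the already defined composite $\alpha\partial$ is a cycle in one of these acyclic complexes. Solving a linear system, we find an element that bounds it.
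\end{proof}

\section{Windows}\label{s:windows}

\subsection{Definition}

Suppose that we are given exact functors $R_1,\dots,R_m$ and strictly coassociative natural transformations $\Delta\colon R_{a+b}\to R_aR_b$, for $a,b\geq1$ with $a+b\leq m$. We will construct them in \S\ref{ss:R}.

\begin{definition}
A \emph{window} on an interval of integers $[a,b]$, of \emph{order} $b-a\leq m$, consists of complexes $M_a,\dots,M_b$ and chain maps
\[
\delta\colon M_w\lra R_{w-v}M_v\qquad(a\leq v<w\leq b)
\]
such that $\Delta\circ\delta=R(\delta)\circ\delta$ as maps $M_w\to R_{w-v}R_{v-v'}M_{v'}$. A \emph{strict morphism} is a family of chain maps commuting with the maps $\delta$.
\end{definition}

We call $w$ the weight, and we shift weights freely. Deleting the top weight of $M$ gives its \emph{lower part} $M^-$. Deleting the bottom weight gives its \emph{upper part} $M^+$.

Let $M$ be a window on $[a,b]$ of order less than $m$. For a non-empty subset $\sigma=\{w_1>\dots>w_i\}$ of $[a,b]$, put
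\[
M(\sigma)=R_{b+1-w_1}R_{w_1-w_2}\cdots R_{w_{i-1}-w_i}M_{w_i}.
\]
The maps $\Delta$ and $\delta$ make these complexes into a punctured cube. Let $T(M)$ be its limit, with $T=0$ on the empty interval. To extend $M$ to the weight $b+1$ is to give a complex $M_{b+1}$ and a chain map $\delta\colon M_{b+1}\to T(M)$. Weightwise colimits of windows are again windows. In particular, we can form the quotient by an injective strict morphism.

For a complex $C$, let $U_\ell(C)$ be the value of $T$ on the window $(R_1C,\dots,R_{\ell-1}C)$, whose structure maps are given by $\Delta$. It is the limit of the complexes $R_{a_1}\cdots R_{a_i}C$ over the compositions of $\ell$ with at least two parts, and $\Delta$ defines a map $R_\ell\to U_\ell$. Separating the subsets $\sigma$ that contain $a$ from the others, we find
\begin{equation}\label{e:pullback}
T(M)=T(M^+)\times_{U_\ell(M_a)}R_\ell(M_a),\qquad \ell=b+1-a .
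\end{equation}
The same decomposition holds for homotopy limits. Suppose that $R_i\to U_i$ is surjective for all $i\leq\ell$. Then \eqref{e:pullback} is a homotopy pullback, and by induction $T(M)$ is the homotopy limit of its punctured cube. In particular $T$ preserves weightwise quasi-isomorphisms and takes short exact sequences of windows to cofibre sequences.

\subsection{The functors \texorpdfstring{$R_\ell$}{R}}\label{ss:R}

\begin{proposition}\label{p:R}
There are functors $R_1,\dots,R_{r+1}$, effective coassociative transformations $\Delta$ and elements $e_\ell\in R_\ell(\kk)_0$ with the following properties.
\begin{enumerate}
\item $R_\ell$ is exact, effective and strict polynomial of degree $p^\ell$.
\item $\Delta(e_{a+b})=R_a(e_b)(e_a)$, where $e_b$ is regarded as a map $\kk\to R_b(\kk)$.
\item The maps $\theta^*_{e_\ell}$ identify $H^*R_\ell(\kk)$ with $F_\ell\cA$, and $\Delta^*$ with the product of $\cR$.
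\item $R_\ell\to U_\ell$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that everything has been constructed below $\ell$. Then $U_\ell$ is exact, effective and strict polynomial of degree $p^\ell$. By (2), the iterated composites of $e_1,\dots,e_{\ell-1}$ define an element $e\in U_\ell(\kk)_0$. Lemma~\ref{l:free} gives $\alpha\colon Q_\ell\to U_\ell$ with $\alpha(u)=e$.

Consider the component $Q_\ell\to R_aR_b$ of $\alpha$. Its composite with $\theta_u$ equals $R_a(\theta_{e_b})\circ\theta_{e_a}$, since both are natural in the spectrum and they agree on the sphere. By Proposition~\ref{p:Q}, this component induces the product $F_a\cA\ot F_b\cA\to F_\ell\cA$ on cohomology.

The fibre of $\alpha$ on a complex $C$ is the total fibre of a cube of dimension $\ell-1$. The $E_1$-term of the spectral sequence of this cube is $H_*C$ tensored with the dual of the weight $\ell$ part of the normalized bar complex of $\cR$. By Lemma~\ref{l:algebra}(1), the homology of the fibre is
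\[
\Tor_\ell^\cR(\kk,\kk)^\vee\ot H_*C,
\]
shifted down by $\ell-1$, and this lies in non-negative degrees. So $\alpha$ is surjective on $H_0$. Put
\[
R_\ell(C)=Q_\ell(C)\oplus\bigoplus_{m\geq1}D^m\ot U_\ell(C)_m .
\]
Map it to $U_\ell(C)$ by $\alpha$ and by the tautological maps on the other summands. This map is surjective in positive degrees and on $H_0$, hence surjective. Its components are the new maps $\Delta$. They are coassociative because they come from a map to the limit $U_\ell$. Finally, put $e_\ell=u$.
\end{proof}

We fix these data. By (3), the cohomology $H^*M=\bigoplus_wH^*M_w$ of a window is an $\cR$-module. By (2), placing $\kk$ in every weight and taking $\delta=e_{w-v}$ defines a window $S$ on any interval of order at most $r+1$.

\subsection{The window of a spectrum}\label{ss:homotopy}

We now invert the weightwise quasi-isomorphisms. The functor $M\mapsto M^-$ is the cocartesian fibration whose fibre over a window $L$ is the slice category $\Ch_{/T(L)}$. Its transition functors preserve quasi-isomorphisms, and those lying over quasi-isomorphisms become equivalences after localization. Such a fibration can be localized fibrewise \cite[Proposition~2.1.4]{Hi16}. So the $\infty$-category of windows on $[a,b]$ is the $\infty$-category of triples
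\[
\big(M^-,\ M_b,\ M_b\to T(M^-)\big).
\]
From now on, \emph{morphism} refers to this $\infty$-category. Allowing bounded below complexes and extending $T$ by exactness, we see by induction that windows form the connective part of a stable $\infty$-category, in which finite colimits are computed weightwise. Put
\[
J(M)=\fib\big(M_b\to T(M^-)\big).
\]
The description by triples gives a fibre sequence of mapping spectra
\begin{equation}\label{e:fibre}
\map_\kk\big(L_b,J(M)\big)\lra\map(L,M)\lra\map(L^-,M^-).
\end{equation}

\begin{definition}
The \emph{window of a spectrum} $X$ is $W(X)=X\ot S$.
\end{definition}

This makes sense for finite $X$ in any $p$-local stable $\infty$-category, and we extend it to spectra of finite type by passing to the colimit over skeleta. The functor $W$ is exact and commutes with deleting weights. The window $W(X)$ is $\kk\ot X$ in each weight, and its structure maps are the maps $\theta_{e_\ell}$. Hence its cohomology is the part of $H^*X[z^{\pm1}]$ that lies in the given interval.

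\begin{proposition}\label{p:simplicial}
For a simplicial complex $X$ with $N$ simplices, one can compute in time $N^{O(1)}$ a window of order $r$ that is equivalent to $W(\Sigma^\infty X)$ and consists of the reduced simplicial chains of $X$ in each weight.
\end{proposition}

\begin{proof}
Order the vertices, and write $C(-)$ for simplicial chains. We give $C(\Delta^q)$, placed in each weight, a window structure for which the face inclusions and the augmentation $C(\Delta^q)\to S$ are strict morphisms. For $q=0$ we take $S$. We proceed by induction on the weight and then on $q$.

The map $T(C(\Delta^q))\to T(S)$, formed with the lower weights, is a quasi-isomorphism. It is surjective because a vertex provides a section. The structure map is already defined on $C(\partial\Delta^q)$, so it extends over the top simplex compatibly with the given map to $T(S)$. Only simplices with $2^q\leq N$ are needed, so this takes time $N^{O(1)}$.

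The colimit over the faces of $X$ is a window structure on $C(X)$. It is a homotopy colimit, since this can be checked in each weight. The augmentations identify the diagram with the constant diagram $S$, so the colimit is $W(\Sigma^\infty X_+)$. Now take the quotient by a vertex.
\end{proof}

\subsection{A spectral sequence}

\begin{proposition}\label{p:ss}
For windows $L$ and $M$ on the same interval, of order $j$, there is a spectral sequence
\[
E_2^i=\Ext^i_\cR(H^*M,H^*L)\ \Longrightarrow\ \pi_*\map(L,M),\qquad0\leq i\leq j .
\]
Here extensions preserve the weight, and a class of degree $t$ in $E_2^i$ contributes to $\pi_{t-i}$. The spectral sequence is natural in $L$ and $M$, and under deletion of the top or the bottom weight.
\end{proposition}

\begin{proof}
The \emph{cofree window} on a complex $C$ in weight $v$ is $0$ in weights below $v$, is $C$ in weight $v$, and is $R_{w-v}C$ in each weight $w>v$. By \eqref{e:pullback}, its structure maps into $T$ are isomorphisms in the weights above $v$. By \eqref{e:fibre}, the spectrum of maps into it from $L$ is $\map_\kk(L_v,C)$.

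For a non-empty subset $\sigma=\{w_0>\dots>w_i\}$ of the interval, let $M^\sigma$ be the cofree window on $R_{w_0-w_1}\cdots R_{w_{i-1}-w_i}M_{w_i}$ in weight $w_0$. Put $M^\emptyset=M$. These windows form a cube. In weight $w$, every edge that adds $w$ to $\sigma$ is an isomorphism, so the cube is cartesian. Apply $\map(L,-)$ and filter by $i$. The $E_1$-term is $\Hom_\cR(-,H^*L)$ applied to the normalized bar resolution of $H^*M$. Deleting an end of the interval corresponds to projecting onto a face of the cube.
\end{proof}

Take for $L$ the window that is $\kk$ in the top weight $b$ and zero elsewhere. Then $\map(L,M)=J(M)$, and we obtain a spectral sequence
\begin{equation}\label{e:Jss}
E_2^i=\big(\Tor^\cR_i(\kk,H^*M)_b\big)^\vee\ \Longrightarrow\ H_*J(M),
\end{equation}
natural for the map $J(M)\to J(M^+)$. It applies to $T(M)$ as well, since $T(M)$ is the suspension of $J$ of the extension of $M$ by zero.

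\section{Sliding along an Adams resolution}\label{s:sliding}

In this section all windows have order $r$. We can only compute in a range of degrees, so we keep track of that range.

\begin{definition}
Let $Z$ be a spectrum and let $\sM\subset H^*Z[z^{\pm1}]$ be an $\cR$-submodule. A window $M$ \emph{presents $\sM$ through degree $d$} if it is given with a morphism $\varphi\colon W(Z^d)\to M$, for a $d$-skeleton $Z^d$, such that $\varphi^*$ maps each $H^*M_w$ isomorphically onto $\sM_w$ in degrees $\leq d$. If $\sM=H^*Z[z^{\pm1}]$, we say that $M$ \emph{presents $Z$}.
\end{definition}

The morphism $\varphi$ is used only in proofs and is never computed. When we lower $d$, we restrict $\varphi$ to a smaller skeleton without comment. In total degrees $\leq d-c$, the spectral sequences above involve only the cohomology in degrees $\leq d$. In that range their $E_2$-terms can be computed from $\sM$.

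\subsection{Sliding}

\begin{construction}\label{c:slide}
Let $M$ be a window on $[w-r-1,w-1]$. Choose cycles in $T(M^+)$ whose classes form a basis of the image of
\[
H_*T(M)\lra H_*T(M^+)
\]
in degrees $\leq d-c$. Let $M_w$ be their span, with zero differential. The inclusion $M_w\to T(M^+)$ defines a window $M'=(M^+,M_w)$ on $[w-r,w]$, the \emph{slide} of $M$. This construction is effective.
\end{construction}

\begin{lemma}\label{l:slide}
If $M$ presents $\sM$ through degree $d$, and $\sM$ is regular in weight $w$, then $M'$ presents $\sM$ through degree $d-c$, by a morphism that extends the restriction of $\varphi$ to the upper parts.
\end{lemma}

\begin{proof}
We work in degrees $\leq d-c$. By \eqref{e:Jss} and Lemma~\ref{l:algebra}(3), the $E_2$-term for $T(M)$ is concentrated in filtrations $1$ and $r+1$, and that for $T(M^+)$ in filtrations $1$ and $r$. Both are $\sM_w^\vee$ in filtration $1$, and $T(M)\to T(M^+)$ induces the identity there. This map kills the part of $H_*T(M)$ of filtration $r+1$, because the filtration of its target ends at $r$.

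The window $W(Z^d)$ extends to the interval $[w-r-1,w]$. Its structure map in weight $w$, followed by $T(\varphi)$, gives a map $H_*Z^d\to H_*T(M)$. The projection of this map to filtration $1$ is dual to the inclusion $\sM_w\subset H^*Z$, and is therefore surjective. So $H_*T(M)$ is spanned by the image of $H_*Z^d$ and the part of filtration $r+1$.

It follows that $M_w$ is the image of $H_*Z^d$ in $H_*T(M^+)$, and that it projects isomorphically onto $\sM_w^\vee$. The resulting map $H_{\leq d-c}Z\to M_w$ is compatible with the structure maps on homology, hence up to homotopy. It is the required extension of $\varphi$.
\end{proof}

\begin{lemma}\label{l:unique}
Let $M$ present $\sM$ through degree $d$, and suppose that $\sM$ is regular in the top weight of $M$. Let $Y$ be a spectrum without homology above degree $d-c$. If two morphisms $W(Y)\to M$ are homotopic on the lower parts, then they are homotopic on the upper parts.
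\end{lemma}

\begin{proof}
By \eqref{e:fibre}, their difference comes from a map $\kk\ot Y\to J(M)$. Its restriction to the upper parts comes from the composite with $J(M)\to J(M^+)$. By \eqref{e:Jss} and Lemma~\ref{l:algebra}(3), the homology of $J(M)$ in degrees $\leq d-c$ lies in filtration $r$. The filtration of $H_*J(M^+)$ ends at $r-1$. So the composite vanishes on homology and is null.
\end{proof}

\subsection{One step of the resolution}

Let $X$ be a spectrum and let $V\subset H_*X$ be the subspace of primitives. Choose a linear retraction $v\colon H_*X\to V$, and let
\[
X\xrightarrow{\ x\ }K\lra X'
\]
be the cofibre sequence in which $K$ is the Eilenberg--Mac\,Lane spectrum of $V$ and $x$ classifies $v$. Then $x^*\colon\cA\ot V^\vee\to H^*X$ is a minimal free cover, and $H^*X'$ is its kernel.

\begin{proposition}\label{p:step}
Suppose given a window that presents $X$ through degree $d$. One can compute windows that present $K$ and $X'$ through degree $d-c\log d$, together with the maps $H^*X'\to H^*K\to H^*X$ in that range. The new windows have dimension at most $3\dim H_{\leq d}K$ in each weight. The time is polynomial in $d$, in the dimension of the given window, and in $\dim H_{\leq d}K$.
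\end{proposition}

\begin{proof}
Place the given window $M$ on $[-r,0]$. Its structure maps determine the $\cA$-module $H^*X$ in degrees $\leq d$, since $z$ identifies consecutive weights and $F_1\cA$ generates $\cA$. So we can compute $V$ and $v$ in that range.

Let $\sN=\cR\ot V^\vee\subset H^*K[z^{\pm1}]$, and let $N$ be the window $(0,\dots,0,V)$ on $[-r,0]$. Since $T(0)=0$, a morphism into $N$ is just a map from the top weight to $V$. So the canonical map $H_*K\to V$ gives a morphism $\psi$ by which $N$ presents $\sN$, and a chain map inducing $v$ gives a strict morphism $f\colon M\to N$. They satisfy the following condition.
\begin{itemize}
\item[$(*)$] The windows $M$ and $N$ present $X$ and $\sN$ by morphisms $\varphi$ and $\psi$, and $f\colon M\to N$ is a strict morphism with $f\varphi\simeq\psi W(x)$ on the upper parts.
\end{itemize}

\emph{Sliding the morphism.} Suppose that $(*)$ holds on $[w-r-1,w-1]$, with $w\geq1$. Both modules are regular in weight $w$, by Lemma~\ref{l:algebra}(2). By Lemma~\ref{l:slide}, the slides $M'$ and $N'$ present them, by morphisms $\varphi'$ and $\psi'$. In particular $\varphi'$ identifies $M_w$ with $H_*X$ in the new range of degrees. By $(*)$, the map
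\[
T(f)\delta\colon M_w\lra T(N^+)
\]
agrees on homology, under this identification, with $\delta\psi'x_*$. Since $\delta\colon N_w\to T(N^+)$ is injective on homology, there is a unique linear map $g\colon M_w\to N_w$ such that $T(f)\delta-\delta g$ vanishes on homology. It is found by linear algebra, and it satisfies
\begin{equation}\label{e:top}
g\varphi'=\psi'x_*\quad\text{on homology in weight $w$.}
\end{equation}
Extend $T(f)\delta-\delta g$ to a chain map $h\colon\Cone(M_w)\to T(N^+)$. Replace $N_w$ by $N_w\oplus\Cone(M_w)$, with structure map $(\delta,h)$. This does not change $N'$ up to equivalence. The map $(g,\mathrm{incl})$ now extends $f$ to a strict morphism $f'\colon M'\to N'$ that is injective in weight $w$.

The morphisms $f'\varphi'$ and $\psi'W(x)$ are homotopic on the lower parts, by $(*)$. By Lemma~\ref{l:unique} they are homotopic on the upper parts. So $(*)$ holds on $[w-r,w]$, and the range of degrees has dropped by a constant.

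\emph{Passing to the cofibre.} Slide $r+1+\lceil\log_2(d+2)\rceil$ times. Call the result $f\colon M\to N$ again, and let $d'\geq d-c\log d$ be the remaining range. The morphism $f$ is now injective in every weight. In these weights $\sN$ agrees with $H^*K[z^{\pm1}]$ in degrees $\leq d$, so $N$ presents $K$. Let $F=N/M$, and let $Y$ be the cofibre of $X^{d'}\to K^{d'}$. It is a $d'$-skeleton of $X'$, because $x$ is injective on homology.

The last slide showed that $f\varphi\simeq\psi W(x)$ also on the lower parts. Taking cofibres gives a morphism $\chi\colon W(Y)^-\to F^-$ compatible with the morphisms from $W(K^{d'})^-$. In the top weight $b$, equation \eqref{e:top} shows that the composite $H_*K^{d'}\to H_*N_b\to H_*F_b$ factors through a map $\chi_b\colon H_*Y\to H_*F_b$.

We claim that $\delta\chi_b=T(\chi)\delta$ as maps $H_*Y\to H_*T(F^-)$. Both sides give the same map after composition with $H_*K^{d'}\to H_*Y$, and this last map is surjective, so the claim holds. Hence $\chi$ extends to a morphism $W(Y)\to F$ of windows of order $r$. It is an isomorphism on homology through degree $d'$, by the five lemma. So $F$ presents $X'$.

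\emph{Cost.} Each slide creates complexes $M_w$ and $N_w$ of dimension at most $\dim H_{\leq d}X$ and $\dim H_{\leq d}K+2\dim H_{\leq d}X$, whatever the dimensions of the earlier weights. Since $\dim H_{\leq d}X\leq\dim H_{\leq d}K$, the bounds on size and time follow. Multiplication by $z$ identifies the cohomology of each new weight of $M$ with that of the previous one. This lets us express the maps induced by $M\to N\to F$ in terms of the cohomology of the given window.
\end{proof}

\section{Differentials from a window}\label{s:differentials}

\subsection{A truncated Adams tower}

For a spectrum $Y$ and $0\leq w\leq r$, let
\[
\Pi_w(Y)=\map\big(S,W(Y)\big),\qquad J_w(Y)=J\big(W(Y)\big),
\]
both formed on the interval $[0,w]$, and put $\Pi_{-1}=0$. These functors are exact, so $\Pi_w(Y)=\Pi_w(\Sph)\ot Y$ and $J_w(Y)=J_w(\Sph)\ot Y$. The identity of $S$ gives compatible unit maps $Y\to\Pi_w(Y)$. By \eqref{e:fibre}, the fibre of $\Pi_w(Y)\to\Pi_{w-1}(Y)$ is the $\kk$-module $J_w(Y)$.

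\begin{proposition}\label{p:adams}
Let $I_w$ be the fibre of $\Sph\to\Pi_w(\Sph)$. Then $I_r\to\dots\to I_0\to I_{-1}=\Sph$ is the beginning of an Adams resolution. Consequently, the differentials in the spectral sequence of the tower $\Pi_\bullet(Y)$, with $E_1^w(Y)=\pi_*J_w(Y)$, are the Adams differentials of $Y$ whose target has filtration at most $r$.
\end{proposition}

\begin{proof}
The cofibre of $I_w\to I_{w-1}$ is the $\kk$-module $J_w(\Sph)$. So it suffices to show that these maps vanish on homology.

Let $H=H^*Y$. By Lemma~\ref{l:algebra}, the $i$th term of the minimal free resolution of $H[z]$ over $\cR$ is generated in weight $i$. Setting $z=1$ turns it into a free resolution of $H$ over $\cA$. The cohomology of $S$ on $[0,w]$ is $\kk[z]/z^{w+1}$. So the $E_2$-term of Proposition~\ref{p:ss} for $\Pi_w(Y)$ is
\[
\Ext^i_\cR\big(H[z],\kk[z]/z^{w+1}\big),
\]
and this equals $\Ext^i_\cA(H,\kk)$ for $i<w$.

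Take $Y=H\kk$, so that $H=\cA$. For $w\geq1$ the $E_2$-term consists of one copy of $\kk$ in filtration $0$, which detects the unit, and of classes in filtration $w$. The latter map to zero in $\pi_*\Pi_{w-1}(Y)$, whose filtration ends at $w-1$. The unit is also injective for $w=0$, where it is the Hurewicz map. So $H_*I_w$ is the desuspended cokernel of $\kk\to\pi_*\Pi_w(H\kk)$, and all the maps $H_*I_w\to H_*I_{w-1}$ vanish.
\end{proof}

By Lemma~\ref{l:algebra}(3), the spectral sequence \eqref{e:Jss} for $J_w(Y)$ is concentrated in its last filtration. This gives a natural isomorphism
\begin{equation}\label{e:E1}
E_1^w(Y)\cong\big(\Tor_w^\cR(\kk,H^*Y[z])_w\big)^\vee,
\end{equation}
with degrees lowered by $w$. If a window $M$ presents $Y$, then in the corresponding range this isomorphism is the edge homomorphism of the cube defining $J(M)$, and is computed by linear algebra. In particular, the map on $E_1^w$ induced by a map of spectra can be computed from its effect on cohomology.

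\subsection{Computing the differentials}

\begin{proposition}\label{p:read}
Suppose given a window $M$ on $[0,r]$ that presents $Y$ through degree $d$. For $s\geq0$ and $q\geq1$ with $s+q\leq r$, and for $1\leq m\leq d-c$, one can compute the subspace
\[
\{(x,y)\mid d_qx=y\}\ \subset\ \pi_mJ_s(Y)\times\pi_{m-1}J_{s+q}(Y)
\]
in time polynomial in $d$ and in the dimension of $M$.
\end{proposition}

\begin{proof}
In this range we may replace $W(Y)$ by $M$. Adding copies of the complexes $D^i$, one weight at a time, we may assume that each map $M_w\to T(M_{<w})$ is surjective in positive degrees. This replacement is effective. The groups $\pi_iJ_w$ for $i\geq0$ are then the homology groups of the kernel of that map.

\emph{The source.} We construct a window $S^m\simeq\Sigma^mS$ that is $\kk[m]$ in each weight. Given $S^{m-1}$, replace each of its terms by its cone. The structure maps extend to the cones one weight at a time, because $T$ of an acyclic window is acyclic. Let $S^m$ be the quotient of the resulting window by $S^{m-1}$. Let $L$ be the quotient of $S^m$ by its part of weight less than $s$.

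For $s\leq w\leq r$, put $G_w=\pi_0\map(L,M)$, formed on $[0,w]$. This is $\pi_m$ of the fibre of $\Pi_w\to\Pi_{s-1}$. We have $G_s=\pi_mJ_s$, and exact sequences
\[
\pi_mJ_w\lra G_w\lra G_{w-1}\xrightarrow{\ o\ }\pi_{m-1}J_w .
\]
The required subspace is the image of $G_{s+q-1}$ under the map given by restriction to $G_s$ and by $o$. We will find generators of each $G_w$ that are strict morphisms.

\emph{Obstructions.} A strict morphism on $[0,w-1]$ sends the generator of $L_w$ to a cycle of $T(M_{<w})$. Lift this cycle to a chain of $M_w$. The boundary of the lift represents the value of $o$. If this class vanishes, we can correct the lift to a cycle, and so obtain a strict extension to the weight $w$. The elements of $\pi_mJ_w$ give strict morphisms that vanish below the weight $w$.

\emph{Sums.} Define a window $M\times M$ recursively by the pullbacks
\[
(M\times M)_w=(M_w\oplus M_w)\times_{T(M_{<w})\oplus T(M_{<w})}T\big((M\times M)_{<w}\big).
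\]
It is the product in the category of windows and strict morphisms. The canonical strict morphism $M\oplus M\to M\times M$ is injective. It is a quasi-isomorphism by induction on the weight, because $T$ is exact and we pull back along a map that is surjective in positive degrees.

Injective quasi-isomorphisms have the left lifting property with respect to maps that are surjective in positive degrees. So the fold map $M\oplus M\to M$ extends effectively, one weight at a time, to a strict morphism $\mu\colon M\times M\to M$. For strict morphisms $f$ and $g$ into $M$, the strict morphism $\mu\circ(f,g)$ represents their sum.

\emph{Generators.} Suppose that $g_1,\dots,g_a$ generate $G_{w-1}$. The integral relations among the classes $o(g_i)$ form a lattice containing $p\mathbb Z^a$. Linear algebra over $\kk$ gives a basis of it with entries between $0$ and $p$. Form the corresponding combinations of the $g_i$, extend them to the weight $w$, and adjoin a basis of $\pi_mJ_w$. The resulting strict morphisms generate $G_w$. There are at most $r$ such steps, and each takes polynomial time.
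\end{proof}

\section{The algorithm}\label{s:algorithm}

Suspending once, we may assume that our spectra are $0$-connected, so that only the stems $m\geq1$ matter.

\begin{proof}[Proof of Theorem~\ref{t:low}]
Compute the window of Proposition~\ref{p:simplicial} and apply Proposition~\ref{p:read} to it with $d=n+c$. By Proposition~\ref{p:adams}, the resulting subspaces determine the ranks in question.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $X_0=\Sigma^\infty X$, and let
\[
X_s\lra K_s\lra X_{s+1}
\]
be its minimal Adams resolution, where $K_s$ is the Eilenberg--Mac\,Lane spectrum of the space $V_s$ of primitives in $H_*X_s$. Then $E_2^{s,t}=(V_s)_t$, which vanishes for $s>t$.

\emph{The resolution.} Start from the window of Proposition~\ref{p:simplicial} and apply Proposition~\ref{p:step} $n+r+1$ times. Each application lowers the range of degrees by at most $c\log d$, where $d$ is the initial range. So we can choose $d=O(n\log n)$ and obtain windows presenting $X_s$ and $K_s$ through degree $n+c$, for all $s\leq n+r$. By \eqref{e:may} and the estimate for $\cA$,
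\[
\dim H_{\leq d}K_s\leq N\exp\big(O(\log^3d)\big)=N\exp\big(O(\log^3n)\big).
\]
This bounds the dimensions of all the windows, uniformly in $s$, up to a constant factor. So the resolution is computed in the stated time.

\emph{The differentials.} The part of the resolution that begins at $X_s$ is the minimal Adams resolution of $X_s$. Hence the relation $d_qx=y$ between $E_2^{s,t}$ and $E_2^{s+q,t+q-1}$ for $X_0$ is the same as the relation between filtrations $0$ and $q$ for $X_s$. For $q\leq r$, Propositions~\ref{p:adams} and~\ref{p:read} compute this relation from the window of $X_s$. They give $x$ as an element of $V_s\subset E_1^0(X_s)$ and $y$ as a cocycle in $E_1^q(X_s)$.

It remains to express $y$ as an element of $V_{s+q}$. This is done by dimension shifting in the short exact sequences of complexes
\[
0\lra E_1^\bullet(X_s)\lra E_1^\bullet(K_s)\lra E_1^\bullet(X_{s+1})\lra0 .
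\]
Their maps are computed by \eqref{e:E1}, and their differentials by Proposition~\ref{p:read} with $q=1$. The higher $\Ext$ groups of $K_s$ vanish, so the image of $y$ in $E_1^q(K_s)$ is $d_1y'$ for some $y'$. The image of $y'$ in $E_1^{q-1}(X_{s+1})$ is again a cocycle. After $q$ such steps we reach a cocycle in $E_1^0(X_{s+q})$, which is the required element of $V_{s+q}$. All of this takes time polynomial in $n$ and in the dimensions of the windows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
Choose a window of order $r$ that is equivalent to both $W(X)$ and $W(Y)$, compatibly with the given equivalence. It presents both spectra through every degree, and so identifies their cohomology as $\cA$-modules. The procedure in the proof of Theorem~\ref{t:main} uses nothing but this window. In any range of degrees it produces one minimal resolution of the common cohomology, and one family of relations on the $\Ext$ groups. These relations are the differentials $d_2,\dots,d_r$ of $X$, and also those of $Y$.
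\end{proof}

\end{document}
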